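\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\sink}{\mathrm{sink}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\arXiv}[1]{\href{http://arxiv.org/abs/#1}{\nolinkurl{arXiv:#1}}}

\title{Sink configuration spaces of graphs by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
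Let $\Conf_n^{\sink}(G,V)$ be the space of $n$ labeled points on a graph $G$ which may collide only at vertices. Ramos determined its homology, when $G$ is a tree, by discrete Morse theory. We show that one change of basis splits the cellular chain complex into tensor products of the sum maps $\Z^m\to\Z$. His theorem follows at once, together with a closed formula for the Betti numbers. We also give direct proofs of his results on fundamental groups and on generalized representation stability. Applied to a graph with two vertices, the same change of basis produces $3$-torsion, which persists in an ordinary ordered configuration space of a graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introductory remarks}

A \textbf{graph} is a finite connected CW complex $G$ of dimension at most one, with vertex set $V$ and edge set $E$. Its \textbf{sink configuration space} is
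\[
X_n(G)=\Conf_n^{\sink}(G,V):=\{x\in G^n \mid x_j=x_k \text{ with } j\neq k \text{ implies } x_j\in V\}.
\]
Forbidding all collisions gives the ordinary configuration space $\Conf_n(G)$. Sinks were introduced by Chettih and L\"utgehetmann \cite{CL}, and Ramos \cite{R} developed the theory of $X_n(G)$ for all graphs. This note gives short proofs of his main results, using none of the lemmas of \cite{R}. References to \cite{R} follow the lettering of the 2017 preprint.

\subsection{The topology of $X_n(G)$ for trees}

Our main concern is the following theorem. Apart from the generating function, it is \cite[Theorem D]{R}.

\begin{thmab}\label{main}
Let $G$ be a tree, and let $n,i\geq 0$.
\begin{enumerate}
\item The group $H_i(X_n(G))$ is torsion free.
\item The homological dimension of $X_n(G)$, that is, the largest degree in which its homology is nonzero, is $\min\{\lfloor n/2\rfloor,|E|\}$.
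\item The group $H_i(X_n(G))$ depends only on $i$, $n$ and $|E|$. In fact,
\begin{equation}\label{egf}
\sum_{n\geq 0}\rank H_i(X_n(G))\,\frac{x^n}{n!}=\binom{|E|}{i}\exp(x)\bigl(1+(x-1)\exp(x)\bigr)^i.
\end{equation}
\end{enumerate}
\end{thmab}

The proof in \cite{R} builds a discrete gradient field modeled on that of Farley and Sabalka \cite{FS}, classifies its critical cells, and shows by induction on the tree that the Morse differential vanishes. Chettih and L\"utgehetmann \cite{CL} reach torsion-freeness, for a larger class of spaces, through a Mayer--Vietoris spectral sequence and specially chosen bases.

The proof given here rests on one remark. In the cellular model of $X_n(G)$ the vertices may be used without restriction, so they can be replaced by any basis of $\Z^V$. For a tree, one vertex together with the boundaries of the edges is such a basis, and in that basis the chain complex no longer records how the edges are joined. The whole argument is contained in Sections \ref{prelim} and \ref{treehom}. The closest precedent we know is the passage to differences in the reduced \'Swi\k{a}tkowski complex \cite{ADK}.

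For completeness we also recover \cite[Theorem B]{R}. We keep Ramos's induction on leaves, but replace his open cover by a graph of spaces.

\begin{thmab}\label{pi}
If $G$ is a tree, then $\pi_1(X_n(G))$ has a presentation with $|E|((n-2)2^{n-1}+1)$ generators in which each relator is a commutator. The group is free if $|V|=2$, and right-angled Artin if $|V|=3$.
\end{thmab}

\subsection{General graphs and representation stability}

Write $[n]=\{1,\dots,n\}$. An injection $f\colon[m]\to[n]$ and a function $g\colon[n]\setminus f([m])\to V$ define a map $X_m(G)\to X_n(G)$: relabel the points by $f$, and put each new point $j$ at $g(j)$. This makes $H_i(X_\bullet(G))$ an \textbf{$\FI_V$-module}. It is \textbf{finitely generated} if the images of finitely many classes under these maps span all the groups $H_i(X_n(G))$. Put $d=|V|$ and $\delta_i=\min\{i+1,d\}$. The next two statements contain \cite[Theorems E and F]{R}.

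\begin{thmab}\label{growth}
Let $G$ be any graph, and fix $i\geq0$.
\begin{enumerate}
\item The $\FI_V$-module $H_i(X_\bullet(G))$ is finitely generated.
\item There are $p_j^{(i)}\in\Q[x]$ such that $\rank H_i(X_n(G))=\sum_{j=1}^{\delta_i}p_j^{(i)}(n)j^n$ for $n\gg0$.
\item The polynomial $p_d^{(|E|)}$ has degree $|E|$. If $G$ is a tree and $i\leq|E|$, then $p_j^{(i)}$ has degree $j-1$ for $1\leq j\leq i+1$. In particular, these polynomials are nonzero.
\item A single positive integer kills the torsion of $H_i(X_n(G))$ for all $n$.
\end{enumerate}
\end{thmab}

For a partition $\mu$, let $m_i(\mu)$ be the multiplicity of the irreducible representation $S^\mu$ of $\Sn_{|\mu|}$ in $H_i(X_{|\mu|}(G);\Q)$. Let $\mu+(1^d)$ be the result of adding a box to each of the first $d$ rows.

\begin{thmab}\label{reps}
Let $G$ be any graph, and fix $i\geq0$.
\begin{enumerate}
\item If $\mu_d-\mu_{d+1}\geq i+1$, then $m_i(\mu+(1^d))=m_i(\mu)$. Hence, for every $\mu$, the number $m_i(\mu+l(1^d))$ is constant for $l\gg0$.
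\item For each partition $\lambda$, the function $n\mapsto m_i(n-|\lambda|,\lambda_1,\lambda_2,\dots)$ eventually agrees with a polynomial of degree at most $d-1$.
\item If $m_i(\mu)\neq0$, then $\mu$ has at most $i$ boxes below row $d$.
\end{enumerate}
\end{thmab}

In \cite{R}, the bound $\delta_i$ and part (3) of Theorem \ref{growth} depend on the Morse theory. Here they come from \eqref{egf} and a count of cells, so the gradient field of \cite[Theorem C]{R} is not needed and we do not construct it. The other assertions are deduced in \cite{R} from the general theory of \cite{SS} and \cite{R2}. We prove them on the chain complex itself. The methods for this are borrowed: leading words from Sam and Snowden \cite{SS}, and Schur--Weyl duality from Snowden \cite{Sn}.

Finally, the change of basis shows that Theorem \ref{main}(1) fails for general graphs, a point left open in \cite{R}.

\begin{thmab}\label{torsion}
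Let $\Theta$ consist of two vertices joined by five edges. Let $\Lambda$ consist of two copies of $K_{5,5}$, with one side of the first joined to one side of the second by five disjoint edges. Then $\Z/3$ is a direct summand of both $H_3(X_5(\Theta))$ and $H_3(\Conf_5(\Lambda))$.
\end{thmab}

The second assertion disproves the conjecture that ordered configuration spaces of graphs have torsion-free homology; see \cite{CL} and \cite[Conjecture 1.7]{HKW}. Odd torsion in the \emph{unordered} spaces was found recently by An \cite{An} and by Ramos and Wawrykow \cite{RW}. We know of no earlier example in the ordered case.

\section{Preliminary notions}\label{prelim}

\subsection{The cellular model}

\begin{definition}
Let $D_n(G)\subseteq X_n(G)$ consist of the configurations with at most one point in each open edge. It is the subcomplex of $G^n$ formed by the cells $\sigma_1\times\dots\times\sigma_n$ in which no edge is repeated.
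\end{definition}

This complex has dimension at most $|E|$, and it is cubical if $G$ has no loops. The next lemma, which gives \cite[Theorem A]{R}, is due to Chettih and L\"utgehetmann \cite{CL}. We include a version of their proof.

\begin{lemma}\label{retract}
The space $X_n(G)$ deformation retracts onto $D_n(G)$.
\end{lemma}

\begin{proof}
Parametrize each edge $e$ by $t\in[-1,1]$. Let $h_e\colon G\to[0,1]$ equal $|t|$ on $e$ and $1$ elsewhere. For $x\in X_n(G)$, let $\rho_e(x)$ be the second smallest entry of the list $h_e(x_1),\dots,h_e(x_n),1,1$. This is continuous in $x$, and it is positive because at most one point occupies the midpoint of $e$.

At time $s\in[0,1]$, move each point on $e$ from $t$ to $t/\rho_e(x)^s$, truncated to $[-1,1]$. Points at vertices stay fixed, so the formulas for the different edges define a continuous homotopy. Two points can meet only at a vertex. At time $1$, only the points with $|t|<\rho_e(x)$ remain in the open edge $e$, and there is at most one of them. If $x\in D_n(G)$, then every $\rho_e(x)$ is $1$ and nothing moves.
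\end{proof}

\subsection{Chains as words}

Orient the edges, and let $b_e=\partial e\in\Z^V$. The cellular chain complex $C(n)=C^G(n)$ of $D_n(G)$ is a subcomplex of $(\Z^V\oplus\Z^E)^{\otimes n}$. Its basis is the set of words of length $n$ in the alphabet $V\sqcup E$ with no repeated edge. The degree of a word is its number of edge letters. Its boundary is the alternating sum of the results of replacing one edge letter $e$ by $b_e$.

Once the edge letters and their positions are fixed, the words span a full tensor power of $\Z^V$ in the other positions. Therefore \emph{the same description of $C(n)$ holds with any basis of $\Z^V$ in place of $V$.}

\section{The case of trees}

\subsection{Homology}\label{treehom}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a vertex $r$. Every vertex differs from $r$ by a signed sum of the $b_e$ along a path, and $|V|=|E|+1$. So $\{r\}\cup\{b_e\mid e\in E\}$ is a basis of $\Z^V$, and $C(n)$ has a basis of words in the letters $r,b_e,e$ in which each $e$ occurs at most once.

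Give the letter $r$ the color $r$, and give both $e$ and $b_e$ the color $e$. The differential does not change the color of any position. Hence
\[
C(n)=\bigoplus_{\phi\colon[n]\to\{r\}\sqcup E}C_\phi,
\]
where $C_\phi$ is spanned by the words with coloring $\phi$. Suppose that exactly $i$ edges occur as colors in $\phi$, and that they occur $m_1,\dots,m_i\geq1$ times. Grouping the positions by color, with the usual sign rule, gives
\[
C_\phi\cong K(m_1)\otimes\dots\otimes K(m_i),
\]
where $K(m)$ is spanned by the words of length $m$ in $e$ and $b_e$ with at most one $e$. There are $m$ such words in degree $1$, and each has as its boundary the unique word in degree $0$. So $K(m)$ is the sum map $\Z^m\to\Z$, which is chain homotopy equivalent to $\Z^{m-1}$ placed in degree $1$. It follows that the homology of $C_\phi$ is free of rank $(m_1-1)\cdots(m_i-1)$ and lies in degree $i$.

This proves (1). It also shows that $H_i\neq0$ exactly when some coloring uses $i$ edges, each at least twice. That happens if and only if $i\leq|E|$ and $2i\leq n$, which proves (2). Finally, summing over colorings gives
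\[
\rank H_i(X_n(G))=\binom{|E|}{i}\sum_{\substack{m_0+\dots+m_i=n\\ m_0\geq0,\ m_1,\dots,m_i\geq1}}\frac{n!}{m_0!\cdots m_i!}\,(m_1-1)\cdots(m_i-1).
\]
Since $\sum_{m\geq1}(m-1)x^m/m!=1+(x-1)\exp(x)$, this is \eqref{egf}.
\end{proof}

Write $(n)_a=n(n-1)\cdots(n-a+1)$.

\begin{corollary}\label{treepoly}
If $G$ is a tree and $i\leq|E|$, then $\rank H_i(X_n(G))=\sum_{j=1}^{i+1}p_j^{(i)}(n)j^n$ for all $n$, where $p_j^{(i)}$ has degree exactly $j-1$.
\end{corollary}

\begin{proof}
The right side of \eqref{egf} is $\binom{|E|}{i}\sum_{j=1}^{i+1}\binom{i}{j-1}(x-1)^{j-1}\exp(jx)$, and the coefficient of $x^n/n!$ in $x^a\exp(jx)$ is $(n)_a\,j^{n-a}$.
\end{proof}

\subsection{The fundamental group}

\begin{proof}[Proof of Theorem \ref{pi}]
We induct on $|E|$, the case of a point being trivial. Let $e$ join a leaf $v_0$ to a vertex $v_1$, and let $G'$ be the tree left after deleting $v_0$ and $e$. For $S\subseteq[n]$, let $D_S\subseteq D_n(G')$ be the subcomplex where the points outside $S$ sit at $v_1$. It is connected, since the points can be moved to $v_1$ one at a time. Let $\Gamma_S$ be its fundamental group, based at $(v_1,\dots,v_1)$.

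Sort the configurations in $D_n(G)$ by the set $S$ of points lying in $G'$. The other points are at $v_0$, except for at most one point $j$ inside $e$. Thus $D_n(G)$ is built from disjoint copies of the $D_S$ by adding a cylinder $D_S\times[0,1]$ for each pair $(S,j)$ with $j\notin S$. Its ends are attached by the identity of $D_S$ and the inclusion $\iota\colon D_S\to D_{S\cup\{j\}}$.

The pairs $(S,j)$ are the edges of the $n$-cube. Those with $j=\min([n]\setminus S)$ form a spanning tree, which omits $n2^{n-1}-2^n+1$ edges. By van Kampen's theorem, $\pi_1(D_n(G))$ is obtained from the free product of the $\Gamma_S$ by adjoining letters $t_{S,j}$, with relations $t_{S,j}\gamma t_{S,j}^{-1}=\iota_*\gamma$ for $\gamma\in\Gamma_S$, and $t_{S,j}=1$ on the spanning tree. The relations along the tree replace each $\Gamma_S$ by its image in $\Gamma_{[n]}=\pi_1(D_n(G'))$. What remains is $\Gamma_{[n]}$ with $(n-2)2^{n-1}+1$ new generators and the relators $[t_{S,j},\gamma]$, where $\gamma$ runs over generators of the image of $\Gamma_S$. This completes the induction.

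If $|V|=2$, the groups $\Gamma_S$ are trivial and there are no relators. If $|V|=3$, then $D_n(G')$ is the $1$-skeleton of a cube. Take the spanning tree whose edges move the least point not at $v_1$ to $v_1$. It meets each $D_S$ in a spanning tree, so the image of each $\Gamma_S$ is generated by part of the resulting free basis of $\Gamma_{[n]}$. All relators can therefore be taken to be commutators of generators.
\end{proof}

\section{Generalized representation stability}

Fix a graph $G$. The inclusions $D_n(G)\subseteq X_n(G)$ commute with the $\FI_V$-action, so we may work with the complexes $C(n)$.

\subsection{The rate of growth}

\begin{lemma}\label{bound}
As $n\to\infty$, we have $\rank H_i(X_n(G))=O(n^i\delta_i^n)$ for each $i$, and $\rank H_{|E|}(X_n(G))\sim n^{|E|}d^{\,n-|E|}$.
\end{lemma}

\begin{proof}
For trees, the first claim follows from Corollary \ref{treepoly}. In general, choose a spanning tree $T$, and filter $C^G(n)$ by the number $k$ of letters that are edges outside $T$. In the associated graded complex these letters have boundary zero. So the $k$-th graded piece is a sum of $O(n^k)$ copies of $C^T(n-k)$, with degrees raised by $k$. Its homology in degree $i$ has rank $O(n^k\cdot n^{i-k}\delta_{i-k}^n)$ for $k\leq i$, and is zero for $k>i$. Summing over $k$ gives the first claim.

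The number of $q$-cells is $c_q=\binom{|E|}{q}(n)_q\,d^{\,n-q}$. The rank of $H_{|E|}$ lies between $c_{|E|}-c_{|E|-1}$ and $c_{|E|}$, which gives the second claim.
\end{proof}

\subsection{Finite generation}

An \textbf{insertion} is a map $C(n)\to C(n+1)$ that inserts a fixed vertex at a fixed position in every word. It is a chain map, and is part of the $\FI_V$-action. Call a sequence $N$ of subgroups $N_n\subseteq C_i(n)$ a \textbf{family} if it is closed under insertions.

We use Higman's lemma \cite{H}: every infinite sequence of words in a finite alphabet has an infinite subsequence in which each word is a subword of the next. Subwords need not be consecutive. The following is a special case of the method of \cite{SS}.

\begin{lemma}\label{family}
Every family $N$ is generated, as a family, by finitely many elements. Moreover, for $n\gg0$ the rank of $N_n$ is a finite sum $\sum_{j\geq1}p_j(n)j^n$ with $p_j\in\Q[x]$.
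\end{lemma}

\begin{proof}
Order the words of each length lexicographically. The leading word of a nonzero chain is the largest word occurring in it. Insertions preserve the order, so they carry leading terms to leading terms. Note also that if $w$ is a subword of $w'$ and both have $i$ edge letters, then $w'$ arises from $w$ by insertions.

Suppose $N$ is not finitely generated. Choose $z_1,z_2,\dots$ in $N$ so that $z_k$ lies outside the family generated by its predecessors, and has the least leading word among such elements of its length. Take a subsequence whose leading words increase in the subword order. Since $\Z$ is Noetherian, the leading coefficient of some $z_k$ in this subsequence is an integer combination of the earlier ones. Subtracting the corresponding combination of iterated insertions lowers the leading word of $z_k$. This contradicts its choice.

The rank of $N_n$ is the number of leading words of its elements. By Higman's lemma, $N$ has finitely many leading words $w_1,\dots,w_s$ that are minimal in the subword order. A word is then a leading word if and only if it has exactly $i$ edge letters and contains some $w_k$. To test this, read the word from left to right. Record, for each $k$, the length of the longest prefix of $w_k$ seen so far as a subword, and record the number of edge letters, capped at $i+1$. There are finitely many possible records. Each record and the next letter determine the next record, and no entry ever decreases. So the transition matrix $M$ is triangular for a suitable ordering of the records, and its diagonal entries are nonnegative integers. The rank of $N_n$ is a fixed sum of entries of $M^n$, and the Jordan form of $M$ gives the claim.
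\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The $i$-cycles form a family, which gives (1). The $i$-boundaries also form a family, so $\rank H_i(X_n(G))$ is eventually of the form $\sum_jp_j^{(i)}(n)j^n$. By Lemma \ref{bound}, the terms with $j>\delta_i$ vanish, which gives (2). Since $\delta_{|E|}=d$, part (3) follows from Lemma \ref{bound} and Corollary \ref{treepoly}. Finally, the $i$-chains having a nonzero multiple that is a boundary form a family. Some positive integer multiplies each of its finitely many generators into the boundaries, and this integer kills all torsion in $H_i$.
\end{proof}

\subsection{Multiplicities}

We use three classical facts \cite[Lectures 6 and 15]{FH}. Let $U$ be a $\Q$-vector space with basis $u_1,\dots,u_N$, where $N$ is at least $d$ and at least the number of rows of $\mu$. Let $\mathbb S_\nu$ denote the Schur functor.
\begin{itemize}
\item (Schur--Weyl duality.) The multiplicity of $S^\mu$ in a representation $W$ of $\Sn_n$ is the dimension of the space of $\GL(U)$-highest weight vectors of weight $\mu$ in $W\otimes_{\Sn_n}U^{\otimes n}$.
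\item (Cauchy.) The polynomial ring $A=\Sym(U\otimes\Q^V)$ is $\bigoplus_\nu \mathbb S_\nu(U)\otimes \mathbb S_\nu(\Q^V)$, summed over partitions $\nu$ with at most $d$ rows.
\item (Pieri.) If $|\mu|=|\nu|+q$, the multiplicity of $\mathbb S_\mu(U)$ in $\mathbb S_\nu(U)\otimes U^{\otimes q}$ is the number $f^{\mu/\nu}$ of standard tableaux of shape $\mu/\nu$. It is zero unless $\nu\subseteq\mu$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{reps}]
Put $C(U)=\bigoplus_nC(n)\otimes_{\Sn_n}U^{\otimes n}$. Moving the edge letters to the front of each word identifies $C_q(U)$ with a sum of $\binom{|E|}{q}$ copies of $U^{\otimes q}\otimes A$. The differential is $A$-linear and $\GL(U)$-equivariant. Let $C^\mu$ be the subcomplex of highest weight vectors of weight $\mu$. By semisimplicity and the facts above, $m_i(\mu)=\dim H_i(C^\mu)$ and
\begin{equation}\label{pieri}
\dim C^\mu_q=\binom{|E|}{q}\sum_\nu f^{\mu/\nu}\dim \mathbb S_\nu(\Q^V),
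\end{equation}
where $\nu\subseteq\mu$ has at most $d$ rows and $|\mu|-|\nu|=q$. Taking $q=i$ proves (3).

For (1), the element $\det(u_a\otimes v)_{1\leq a\leq d,\ v\in V}$ of $A$ is a highest weight vector of weight $(1^d)$. Multiplication by it is an injective chain map $C^\mu\to C^{\mu+(1^d)}$. Suppose that $q\leq\mu_d-\mu_{d+1}$. Then $\nu\mapsto\nu+(1^d)$ is a bijection between the index sets of the two sums \eqref{pieri}, and it preserves $\dim \mathbb S_\nu(\Q^V)$. It also preserves $f^{\mu/\nu}$: since $\nu_d\geq\mu_{d+1}$, the boxes of $\mu/\nu$ in the first $d$ rows share no column with the lower boxes, and they are merely translated. So the chain map is bijective in degree $q$. Under the hypothesis of (1) this applies to all $q\leq i+1$, and the map is an isomorphism on $H_i$.

For (2), let $R=\Q[u_1\otimes v\mid v\in V]$, a polynomial ring in $d$ variables. The vectors in $C(U)$ of weight $(m,\lambda_1,\lambda_2,\dots)$, with $m$ arbitrary, span a finitely generated graded $R$-module. The highest weight vectors among them span a subcomplex of $R$-modules, because each $u_1\otimes v$ is a highest weight vector. By the Hilbert basis theorem, its $i$-th homology is a finitely generated graded $R$-module. The Hilbert function of that module is eventually a polynomial of degree at most $d-1$.
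\end{proof}

\section{Torsion beyond trees}

The chessboard complex $M_{5,5}$ is the simplicial complex of placements of non-attacking rooks on a $5\times5$ board. We use the known fact that $H_2(M_{5,5};\Z)\cong\Z/3$; see Shareshian and Wachs \cite{SW}. The splitting in the first paragraph below is of the kind found by Davis for reflection groups \cite{D}. The rest adapts the comparison of an interval with an H-shaped graph in \cite[Section 2]{CL}.

\begin{proof}[Proof of Theorem \ref{torsion}]
Orient all five edges of $\Theta$ from $v_0$ to $v_1$, and use the basis $v_0$, $b=v_1-v_0$ of $\Z^V$. Every edge has boundary $b$, so the words that avoid $v_0$ span a direct summand of the complex $C^\Theta(5)$. Such a word is a placement of non-attacking rooks on the board $[5]\times E$, with a rook at $(j,e)$ if the $j$-th letter is $e$. Its boundary is the alternating sum of the ways to remove a rook. The summand is thus the augmented chain complex of $M_{5,5}$, with degrees raised by one. Hence $\Z/3$ is a summand of $H_3(D_5(\Theta))\cong H_3(X_5(\Theta))$.

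Label the sides of the two copies of $K_{5,5}$ in $\Lambda$ as $\{p_j^a\}_{j\in[5]}$ and $\{q_e^a\}_{e\in E}$, for $a=0,1$, so that the five joining edges are $q_e^0q_e^1$. Let $s_j\colon\Theta\to\Lambda$ send each closed edge $e$ homeomorphically onto the path $p_j^0,q_e^0,q_e^1,p_j^1$. For $j\neq k$, the images of $s_j$ and $s_k$ meet only in the closed joining edges. So $s_j(y)=s_k(y')$ forces $y$ and $y'$ to lie in the same open edge of $\Theta$. Therefore $s=s_1\times\dots\times s_5$ maps $D_5(\Theta)$ into $\Conf_5(\Lambda)$.

Collapsing each copy of $K_{5,5}$ to a point defines $c\colon\Lambda\to\Theta$. This map is injective over the open edges, so it induces $c^5\colon\Conf_5(\Lambda)\to X_5(\Theta)$. Each $c\circ s_j$ fixes the vertices and maps every closed edge to itself. The straight-line homotopy along the edges therefore deforms $c^5\circ s$, through maps into $D_5(\Theta)$, to the inclusion $D_5(\Theta)\to X_5(\Theta)$. By Lemma \ref{retract}, the map $s$ is split injective on homology.
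\end{proof}

\begin{thebibliography}{HKW}
\small
\bibitem[An]{An} B. H. An, \textit{Torsion of every finite order in the homology of graph braid groups}, \arXiv{2610.04305}.
\bibitem[ADK]{ADK} B. H. An, G. C. Drummond-Cole and B. Knudsen, \textit{Subdivisional spaces and graph braid groups}, Doc. Math. 24 (2019), 1513--1583.
\bibitem[CL]{CL} S. Chettih and D. L\"utgehetmann, \textit{The homology of configuration spaces of trees with loops}, Algebr. Geom. Topol. 18 (2018), 2443--2469. \arXiv{1612.08290}.
\bibitem[D]{D} M. W. Davis, \textit{The homology of a space on which a reflection group acts}, Duke Math. J. 55 (1987), 97--104.
\bibitem[FS]{FS} D. Farley and L. Sabalka, \textit{Discrete Morse theory and graph braid groups}, Algebr. Geom. Topol. 5 (2005), 1075--1109.
\bibitem[FH]{FH} W. Fulton and J. Harris, \textit{Representation Theory: A First Course}, Graduate Texts in Mathematics 129, Springer, 1991.
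\bibitem[HKW]{HKW} L. Hainaut, B. Knudsen and N. Wawrykow, \textit{Representation asymptotics in the homology of pure graph braid groups}, \arXiv{2510.00201}.
\bibitem[H]{H} G. Higman, \textit{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.
\bibitem[R]{R} E. Ramos, \textit{Configuration spaces of graphs with certain permitted collisions}, Discrete Comput. Geom. 62 (2019), 912--944. \arXiv{1703.05535}.
\bibitem[R2]{R2} E. Ramos, \textit{Generalized representation stability and $\FI_d$-modules}, Proc. Amer. Math. Soc. 145 (2017). \arXiv{1606.02673}.
\bibitem[RW]{RW} E. Ramos and N. Wawrykow, \textit{The homology of unordered graph configuration spaces admit torsion of every order}, \arXiv{2612.26841}.
\bibitem[SS]{SS} S. Sam and A. Snowden, \textit{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203.
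\bibitem[SW]{SW} J. Shareshian and M. L. Wachs, \textit{Torsion in the matching complex and chessboard complex}, Adv. Math. 212 (2007), 525--570.
\bibitem[Sn]{Sn} A. Snowden, \textit{Syzygies of Segre embeddings and $\Delta$-modules}, Duke Math. J. 162 (2013), 225--277.
\end{thebibliography}

\end{document}
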